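\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[toc,page]{appendix}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Ass}[Def]{Assumption}
\newtheorem{Prop}[Def]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbb{E}_{\mathrm{B}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nuc}[1]{\left\|#1\right\|_{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the area law for monitored spin systems\\ with long range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

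\begin{document}
\maketitle

\begin{abstract}
We study continuously monitored systems of spins $1/2$ in dimension $d$ whose two-body couplings decay like $r^{-\alpha}$. Minato, Sugimoto, Kuwahara and Saito proposed that strong monitoring enforces an area law for the entanglement entropy if $\alpha>d+1$, and that no finite measurement rate can do so once the norm of the interaction across the boundary diverges. For spin systems we prove the first assertion and disprove the second. Above an explicit measurement rate, the steady state obeys the area law for every $\alpha>d$. The couplings are arbitrary, except that for $d=1$ and $\alpha\leq 3/2$ they must follow an exact power law. The proofs rest on a variance bound for the quantum filter that is uniform in time and survives modifications of the dynamics. It allows us to replace distant spins by their conditional mean field, with an error given by the law of large numbers.
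\end{abstract}

\tableofcontents

\section{Introduction}

When a quantum system is measured continuously, its state conditional on the measurement record solves a filtering equation \cite{BvHJ}. For many-body systems this filter is expected to have two phases. Under weak monitoring the entanglement entropy of a region grows with its volume. Under strong monitoring it is bounded by the size of the boundary, which is called an area law. The transition was discovered in random circuits \cite{Li},\cite{Skinner} and later observed numerically for weak and continuous measurements \cite{Szy},\cite{Fuji}. Trapped ions, Rydberg atoms and polar molecules all interact through power laws, and so one would like to know which power laws are compatible with the area law phase.

We consider spins $1/2$ on a finite set $\Lambda$, with Pauli matrices $\sigma_i=(\sigma_i^1,\sigma_i^2,\sigma_i^3)$ and a general two-body Hamiltonian
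\begin{align}\tag{H}\label{H}
H=\sum_{\{i,j\}\subset\Lambda}h_{ij}+\sum_{i\in\Lambda}b_i,\qquad
h_{ij}=\sum_{\mu,\nu=1}^3J_{ij}^{\mu\nu}\sigma_i^\mu\sigma_j^\nu,\qquad
J_{ij}:=\sum_{\mu,\nu=1}^3|J_{ij}^{\mu\nu}|.
\end{align}
The fields $b_i$ are arbitrary Hermitian one-site operators. The unnormalised conditional state solves
\begin{align}\tag{F}\label{F}
\dd\phi_t=-\ii H\phi_t\,\dd t+\sum_{i\in\Lambda}\dd M^i_t\,\phi_{t-},\qquad \|\phi_0\|=1.
\end{align}
The processes $M^i$ contain the record and are independent under a reference measure. With $P_i^\pm=(1\pm\sigma_i^3)/2$ and a measurement rate $\gamma$, we allow the three standard ways of monitoring $\sigma^3_i$. To each we attach an effective rate $\kappa$.
\begin{itemize}
\item Homodyne detection: $M^i_t=\sqrt\gamma\,\sigma^3_iY^i_t-\gamma t/2$ with a Brownian motion $Y^i$, and $\kappa:=2\gamma$.
\item Projective measurements at random times: $M^i_t=\sum_\pm(\sqrt2P_i^\pm-1)N^{i,\pm}_t$ with independent Poisson processes of rate $\gamma/2$, and $\kappa:=\gamma$.
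\item Quantum jumps: $M^i_t=(P_i^+-1)N^i_t+\gamma tP_i^-/2$ with a Poisson process of rate $\gamma$, and $\kappa:=\gamma/2$.
\end{itemize}
By the Born rule, the physical law of the record has density $\|\phi_t\|^2$. We write $S_A(t)$ for the von Neumann entropy of $A\subset\Lambda$ in the normalised state, averaged under this law.

Let $\Lambda\subset\Z^d$ and $J_{ij}\leq g|i-j|^{-\alpha}$. The question of when $S_A$ obeys an area law at large $\gamma$ was raised by Minato, Sugimoto, Kuwahara and Saito \cite{Minato}. They considered the part $H_{AB}$ of the Hamiltonian that couples the two halves of the system, and proved that $\|H_{AB}\|$ is bounded by the area of the cut if $\alpha>d+1$. On physical grounds they then proposed two assertions.
\begin{enumerate}
\item[(I)] For generic interacting systems with $\alpha>d+1$, a sufficiently large rate enforces the area law.
\item[(II)] If $\|H_{AB}\|$ diverges with the system size, as it does for interacting chains with $\alpha<2$, no finite rate does.
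\end{enumerate}
Their simulations of an interacting fermion chain with up to $22$ sites suggested that $\alpha=d+1=2$ is indeed critical.

Several related results support these assertions. The exponent $d+1$ also governs the bound of \cite{Gong} on the entangling rate of unmonitored dynamics. Random circuits with gates of range $r$ drawn with probability $r^{-\alpha}$ lose the area law at $\alpha=2$ \cite{Block}. For free fermions, \cite{Minato} and \cite{Mueller} predicted the threshold $3/2$. On the other hand, a replica calculation for large-$N$ chains with white noise couplings gives the threshold $1$ \cite{Sahu}. The percolation argument \cite{Skinner} for the area law in circuits does not apply to \eqref{H}, where all pairs of sites interact at all times. We know of no earlier proof of (I).

In this paper we prove (I) and disprove (II) for spin systems. Part of the argument parallels Ertel's analysis of Ensemble Kalman--Bucy filters \cite{Ertel}. There a form of the law of total variance gives an a priori variance bound that persists when parts of the dynamics are switched off or altered. This bound is upgraded to moment bounds, which then control a synchronous coupling with a mean field equation. Our proof for chains has three similar steps. The estimates of \cite{Ertel} do not carry over, because the variances of the quantum filter satisfy no closed differential inequality and we need bounds for all times.

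Variances matter here for the following reason. A spin feels distant spins only through weighted sums of their Pauli matrices. The conditional mean of such a sum acts as a field and creates no entanglement. Its fluctuation is of the order of the $\ell^2$ norm of the couplings, whereas $\|H_{AB}\|$ sees their $\ell^1$ norm.

All results hold for $\kappa>4\max_i\sum_jJ_{ij}$, with constants that depend neither on $\Lambda$ nor on the fields. They are obtained in the following order.
\begin{itemize}
\item In section \ref{sec doubled} we expand two copies of the filter, driven by the same record, in self-avoiding space-time paths.
\item In section \ref{sec apriori} we show that $S_A$ is bounded by the sum of the couplings that leave $A$ (Theorem \ref{thm l1}), which proves (I). We then derive the variance bound (Proposition \ref{prop variance}).
\item Section \ref{sec area} contains the main results. Theorem \ref{thm l2} gives the area law for arbitrary couplings if $\alpha>\max\{d,1+d/2\}$, and thus for all $\alpha>d$ if $d\geq2$. Theorem \ref{thm chain} gives it for the steady state of power law chains with any $\alpha>1$. Each of the two disproves (II).
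\end{itemize}
Two auxiliary lemmas are proved in the appendix. We do not treat the volume law phase or exponents $\alpha\leq d$. Fermions with long range \emph{hopping}, as simulated in \cite{Minato} and \cite{Mueller}, are not of the form \eqref{H} and are not covered either; see Remark \ref{rmk final}.

\section{Setting, assumptions and notation}\label{sec setting}

The state space is $\mathscr H=(\mathbb C^2)^{\otimes\Lambda}$. A mixed initial state is represented by a purification in $\mathscr H\otimes\mathscr R$, and the dynamics does not act on $\mathscr R$. A product state always means a pure one, with $\mathscr R=\mathbb C$. We write $\E$ for the reference expectation and $\EB[\,\cdot\,]:=\E[\|\phi_t\|^2\,\cdot\,]$ for the Born expectation. The mean $\langle X\rangle_\phi$ and the variance $\Var_\phi X$ refer to the normalised vector, and are zero if $\phi=0$. Logarithms are natural.

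It\^o's formula gives the following facts for each of the three schemes.
\begin{enumerate}
\item[(F1)] If $\phi,\bar\phi$ solve \eqref{F} with bounded predictable Hamiltonians $H_s,\bar H_s$, then
\[
\langle\phi_t,\bar\phi_t\rangle-\ii\int_0^t\langle\phi_s,(H_s-\bar H_s)\bar\phi_s\rangle\,\dd s
\]
is a martingale. In particular $\|\phi_t\|^2$ is one.
\item[(F2)] Without the couplings $h_{ij}$, the propagator is a tensor product of one-site matrices $K^i_{t,s}$. The modulus $|\det K^i_{t,s}|$ does not depend on the fields. In the three schemes it equals $e^{-2\gamma(t-s)}$, $\mathbf 1_{\{\text{no jump}\}}$ and $e^{\gamma(t-s)/2}\mathbf 1_{\{\text{no jump}\}}$. Hence $\E|\det K^i_{t,s}|=e^{-\kappa(t-s)}$.
\item[(F3)] The mean state $\bar\rho_t=\E|\phi_t\rangle\langle\phi_t|$ solves
$\partial_t\bar\rho=-\ii[H,\bar\rho]+\frac\kappa2\sum_i(\sigma^3_i\bar\rho\,\sigma^3_i-\bar\rho)$.
\end{enumerate}

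The next assumption is in force throughout.

\begin{Ass}[Strong monitoring]\label{ass strong}
There is a $J>0$ with $\sum_jJ_{ij}\leq J$ for all $i$ and $\theta:=4J/\kappa<1$. We put
\[
\Theta_{ij}:=4J_{ij}/\kappa,\qquad G:=\sum_{n\geq1}\Theta^n,\qquad \lambda:=\kappa\sqrt{1-\theta}.
\]
\end{Ass}

The matrix $\Theta$ is symmetric and its row sums are at most $\theta$. Our a priori bounds must survive several modifications of \eqref{F}.

\begin{Def}\label{def admissible}
A dynamics is called admissible if it arises from \eqref{F} by the following operations.
\begin{itemize}
\item Some couplings $h_{ij}$ are deleted. The corresponding entries of $\Theta$ are then set to zero.
\item The fields are replaced by bounded predictable Hermitian one-site operators. These may depend on the past record of all sites and on independent randomness.
\item Sites are frozen during finitely many deterministic time intervals. While $i$ is frozen, all terms that involve $i$ are switched off, including $\dd M^i$.
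\item Deterministic one-site unitaries, called kicks, are applied at finitely many deterministic times.
\end{itemize}
\end{Def}

We will also perform auxiliary measurements at the final time.

\begin{Def}\label{def readout}
A readout of $D\subset\Lambda$ is a family of projections $\Pi_y$ with $\sum_y\Pi_y=1$, each of which is a tensor product of rank one projections on the sites of $D$. It may depend measurably on the record.

For disjoint $A,B\subset\Lambda$, measure $\sigma^3$ at time $t$ on all sites outside $A\cup B$. We denote by $E_t(A,B)$ the entropy of $A$ after this measurement, averaged over the record and the outcomes with their Born probabilities.
\end{Def}

Thus $S_A(t)=E_t(A,\Lambda\setminus A)$ and $E_t(\emptyset,B)=0$. For pure initial states $E_t(A,B)=E_t(B,A)$.

\section{Analysis of the doubled filter}\label{sec doubled}

Fix $t>0$. Let $\phi$ and $\tilde\phi$ solve two admissible dynamics that have the same initial state and the same record, and differ only in their kicks. The points of $\Lambda\times(0,t)$ at which the kicks differ are called defects. We study $\Phi_t:=\phi_t\otimes\tilde\phi_t$. From now on $\otimes$ separates the two copies.

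We measure doubled vectors in the nuclear norm
\[
\nuc{\Xi}:=\inf\Big\{\sum_k\|\xi_k\|\,\|\tilde\xi_k\|~:~\Xi=\sum_k\xi_k\otimes\tilde\xi_k\Big\},
\]
which is the sum of the Schmidt coefficients. Let $\Pi$ be a readout and let $K,\tilde K$ be admissible propagators. The Cauchy--Schwarz inequality and (F1) give
\begin{align}\label{contraction}
\sum_y\nuc{(\Pi_y\otimes\Pi_y)\Xi}\leq\nuc{\Xi},\qquad
\E\big\|(K_{t,s}\otimes\tilde K_{t,s})\Xi\big\|_*\leq\E\nuc{\Xi},
\end{align}
where in the second inequality $\Xi$ is known at time $s$.

The projection onto the singlet formed by the two copies of site $i$ is
\begin{align}\label{singlet}
q_i=\frac14\Big(1-\sum_{\mu=1}^3\sigma_i^\mu\otimes\sigma_i^\mu\Big).
\end{align}
For every matrix $k$ acting on site $i$, and with $\Sigma_i^{\mu,\pm}:=\sigma_i^\mu\otimes1\pm1\otimes\sigma_i^\mu$, it satisfies
\begin{align}\label{singlet rules}
(k\otimes k)q_i=q_i(k\otimes k)=\det(k)\,q_i,\qquad \Sigma_i^{\mu,+}q_i=q_i\Sigma_i^{\mu,+}=0.
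\end{align}
The couplings enter the equation for $\Phi$ through $\V_{ij}:=-\ii(h_{ij}\otimes1+1\otimes h_{ij})$.

\subsection{The path expansion}

\begin{Def}\label{def path}
A path $\omega$ with $n\geq0$ jumps consists of sites $i_0,\dots,i_n$ and times $s_0,\dots,s_{n+1}\in[0,t]$. Its $l$-th segment is $\{i_l\}\times I_l$, where $I_l$ is the open interval between $s_l$ and $s_{l+1}$. The times need not be monotone. We require that the segments are nonempty, disjoint and free of defects, and that $h_{i_{l-1}i_l}$ is switched on at time $s_l$.

The path is complete if its endpoint $(i_n,s_{n+1})$ is a defect or lies at time $0$ or $t$. Its weight is
\[
w(\omega):=e^{-\kappa|\omega|}\prod_{l=1}^n2J_{i_{l-1}i_l},
\]
where $|\omega|$ is the total length of the unfrozen parts of the segments. The symbol $\int\dd\omega$ stands for the sum over $n$ and $i_1,\dots,i_n$ and the integral over $s_1,\dots,s_n$.
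\end{Def}

Let $\Phi[\omega]$ be the vector obtained by modifying the doubled evolution up to time $t$ as follows. During $I_l$ the couplings of $i_l$ are switched off and $q_{i_l}$ is inserted. At each jump time $s_l$ the operator $\V_{i_{l-1}i_l}$ is inserted. By \eqref{singlet rules} it does not matter where in $I_l$ the projection stands. If $j\neq i_n$ and $(j,s_{n+1})$ lies in no segment, we call $j$ free, and we define $\Phi[\omega;j]$ by inserting in addition $\V_{i_nj}$ at time $s_{n+1}$.

\begin{Lemma}\label{lemma expansion}
Let $a\in\Lambda$, and let all paths start at $(a,t)$. Then almost surely
\begin{align}\label{expansion}
q_a\Phi_t=\int_{\mathrm{complete}}\Phi[\omega]\,\dd\omega.
\end{align}
If the pairs $\{i,j\}$ are divided into short and long ones, and a path is called short when all its jumps are, then also
\begin{align}\label{expansion long}
q_a\Phi_t=\int_{\mathrm{complete,\,short}}\Phi[\omega]\,\dd\omega
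+\int_0^t\int_{\mathrm{short},\ s_{n+1}=s}\ \sum_{\substack{j\ \mathrm{free}\\ \{i_n,j\}\ \mathrm{long}}}\Phi[\omega;j]\,\dd\omega\,\dd s .
\end{align}
\end{Lemma}

\begin{proof}
Expand $\Phi_t$ in its Dyson series in the $\V_{ij}$ around the one-site propagators. These are almost surely bounded on $[0,t]$ and the dimension is finite. The series therefore converges absolutely, and we may regroup it freely.

Call site $i$ odd on the range of $q_i$ and even on its kernel. We split $\V_{ij}=\V_{ij}^++\V^-_{ij}$, where
\[
\V^\pm_{ij}:=-\frac\ii2\sum_{\mu,\nu}J_{ij}^{\mu\nu}\,\Sigma_i^{\mu,\pm}\Sigma_j^{\nu,\pm}.
\]
The operator $1-2q_i$ exchanges the two copies of site $i$. It commutes with $\Sigma_i^{\mu,+}$ and anticommutes with $\Sigma_i^{\mu,-}$. Hence $\V_{ij}^-$ reverses the parities of $i$ and $j$. The operator $\V^+_{ij}$ preserves them, and by \eqref{singlet rules} it vanishes if one of them is odd. Away from the defects, the one-site propagators preserve all parities.

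Insert $1=q_i+(1-q_i)$ for every $i$ at time $0$, and for the site concerned just after every defect. In each nonzero term of the series, the odd points now form finitely many intervals in $\Lambda\times[0,t]$. The terms of $q_a\Phi_t$ are those in which $(a,t)$ is odd.

Start at $(a,t)$ and follow the odd interval. If it ends at a vertex $\V^-_{ij}$, jump to the other site of this vertex. There exactly one of the two time directions is odd, and we continue in that direction. Stop at the first defect, or at time $0$ or $t$. Every end of an interval is joined to at most one other end, and $(a,t)$ is joined to none. So no interval is visited twice, and each term determines exactly one complete path.

This path begins with a given $\omega$ if and only if three conditions hold: the term has the vertices $\V^-$ at the jumps of $\omega$, it has no vertex $\V^-$ touching a segment, and all segments are odd. Given the second condition, the third is imposed by inserting one $q_{i_l}$ per segment. Vertices $\V^+$ touching a segment then give zero. All other vertices and parity insertions are unconstrained. They sum to the evolution in which the couplings of $i_l$ are switched off during $I_l$. Finally, each jump vertex stands next to the singlet projection of one of its sites, so that $\V^-$ may be replaced by $\V$ there.

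Grouping the terms by their complete path gives \eqref{expansion}. Grouping them by the part of the path up to and including its first long jump gives \eqref{expansion long}.
\end{proof}

\subsection{Bounds for the paths}

The class of Definition \ref{def admissible} is chosen so that it is closed under this expansion.

\begin{Lemma}\label{lemma structure}
For a path $\omega$ with $n$ jumps there is a finite representation
\begin{align}\label{structure}
\Phi[\omega]=D_\omega\sum_\beta x_\beta\,\chi^\beta_t\otimes\tilde\chi^\beta_t,\qquad
\E|D_\omega|\sum_\beta|x_\beta|\leq w(\omega),
\end{align}
with deterministic $x_\beta\in\mathbb C$. The modulus $|D_\omega|$ depends only on the record along the segments. Given this part of the record, $\chi^\beta$ and $\tilde\chi^\beta$ solve admissible dynamics started in $\phi_0$. They differ only in their kicks, and have at most $2n$ more defects than $\phi,\tilde\phi$. In particular
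\begin{align}\label{path bound}
\E\nuc{\Phi[\omega]}\leq w(\omega).
\end{align}
\end{Lemma}

\begin{proof}
During $I_l$ the site $i_l$ is decoupled and in the singlet state. By \eqref{singlet rules} its evolution is multiplication by a determinant. We collect these determinants in $D_\omega$ and freeze $i_l$ during $I_l$. By (F2), $\E|D_\omega|=e^{-\kappa|\omega|}$.

By \eqref{singlet}, each $q_{i_l}$ is a combination of kicks that agree in the two copies, with coefficients of total modulus $1$. Each $\V_{ij}$ is a combination of kicks at $i$ and $j$ in one of the copies, with coefficients of total modulus $2J_{ij}$. Multiplying out gives \eqref{structure}.

The noise that still drives $\chi^\beta$ and $\tilde\chi^\beta$ is independent of the record along the segments. The conditional dynamics are therefore admissible, and \eqref{path bound} follows from \eqref{contraction}.
\end{proof}

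\begin{Lemma}\label{lemma sums}
\begin{enumerate}
\item[(a)] The paths with given sites $i_0,\dots,i_n$ and given times $s_0,s_{n+1}$ have total weight at most $\prod_{l=1}^n\Theta_{i_{l-1}i_l}$. If nothing is frozen and $s_{n+1}$ is integrated as well, the bound is multiplied by $2/\kappa$.
\item[(b)] If nothing is frozen, the paths from $(a,t)$ to time $0$ have total weight at most $e^{-\lambda t}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A path leaves a site only at times when that site is not frozen. Integrating the exponential factor of a segment over its far end, in both directions, thus gives at most $2/\kappa$. We integrate $s_n,\dots,s_1$ in this order, after bounding the factor of the last segment by one or integrating it. This proves (a).

For (b), consider paths with at most $n$ jumps from time $s$ to time $0$. Let $\mathsf d_n(s)$ and $\mathsf u_n(s)$ be the total weights of those that start downwards and upwards, maximised over the initial site. Then $\mathsf d_0(s)\leq e^{-\kappa s}$, $\mathsf u_0=0$ and
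\begin{align*}
\mathsf d_{n+1}(s)&\leq e^{-\kappa s}+2J\int_0^se^{-\kappa(s-v)}(\mathsf d_n+\mathsf u_n)(v)\,\dd v,\\
\mathsf u_{n+1}(s)&\leq 2J\int_s^te^{-\kappa(v-s)}(\mathsf d_n+\mathsf u_n)(v)\,\dd v.
\end{align*}
Suppose that $\mathsf d_n(s)\leq e^{-\lambda s}$ and $\mathsf u_n(s)\leq\frac{\kappa-\lambda}{\kappa+\lambda}e^{-\lambda s}$. Since $\kappa^2-\lambda^2=4J\kappa$, we get $2J(\mathsf d_n+\mathsf u_n)(v)\leq(\kappa-\lambda)e^{-\lambda v}$. Integration then yields the same two bounds for $n+1$.
\end{proof}

\begin{Rmk}[Literature]
Expressing concurrences by singlet projections on two copies is standard \cite{MKB}. For two non-interacting monitored qubits, the exponential decay of the mean concurrence was computed in \cite{VS}. Following one line of a parity configuration and resumming the rest is the idea behind the self-avoiding walk bounds and the backbone expansion for the Ising model \cite{Fisher},\cite{Aizenman}. Our weights are not positive, and \eqref{contraction} takes the place of the correlation inequalities used there.
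\end{Rmk}

\section{A priori bounds for entropy and variance}\label{sec apriori}

Most paths from $(a,t)$ return to time $t$ close to $a$. A readout removes them, since rank one projections have determinant zero. In general a readout also destroys correlations, by an amount that the law of total covariance quantifies. The next lemma lets us make this loss vanish.

\begin{Lemma}\label{lemma blind}
For unit vectors $\xi,\tilde\xi$ and $D\subset\Lambda$ there is a readout of $D$, depending measurably on $\xi,\tilde\xi$, such that $\|\Pi_y\xi\|=\|\Pi_y\tilde\xi\|$ for all $y$.
\end{Lemma}

\begin{proof}
Take $j\in D$ and a unit vector $e\in\R^3$ orthogonal to $\langle\sigma_j\rangle_\xi-\langle\sigma_j\rangle_{\tilde\xi}$. A measurement of $e\cdot\sigma_j$ has the same law in both states. For each outcome, repeat this at the next site with the two conditioned states. After an outcome of probability zero, continue arbitrarily.
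\end{proof}

For $a\notin B$ we define
\[
c_t(a,B):=\sup_\Pi\ \E\sum_y\nuc{q_a(\Pi_y\phi_t\otimes\Pi_y\phi_t)},
\]
where $\Pi$ ranges over the readouts of $\Lambda\setminus(B\cup\{a\})$. If a unit vector $\psi$ has the marginal $\rho_a$ on site $a$, its Schmidt decomposition gives
\begin{align}\label{concurrence}
\nuc{q_a(\psi\otimes\psi)}=2\sqrt{\det\rho_a}.
\end{align}
So $c_t(a,B)$ is the largest mean concurrence that a readout can leave between $a$ and $B\mathscr R$.

Apply \eqref{expansion} with $\tilde\phi=\phi$. If $\omega$ ends at $(b,t)$, then $\Phi[\omega]=q_b\Phi[\omega]$, which is annihilated by $\Pi_y\otimes\Pi_y$ unless $b\in B$. If $\omega$ ends at time $0$ and $\phi_0$ is a product state, then $\Phi[\omega]=0$. Thus \eqref{contraction}, \eqref{path bound} and Lemma \ref{lemma sums} give
\begin{align}\label{c bound}
c_t(a,B)\leq\sum_{b\in B}G_{ab}+
\begin{cases}
0&\text{for admissible dynamics started in a product state,}\\
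e^{-\lambda t}&\text{for \eqref{F} with any initial state.}
\end{cases}
\end{align}

\subsection{The entropy}

\begin{Prop}\label{prop step}
For every admissible dynamics, disjoint $A,B\subset\Lambda$ and $a\in A$,
\[
0\leq E_t(A,B)-E_t(A\setminus\{a\},B)\leq c_t(a,B).
\]
\end{Prop}

\begin{proof}
Condition on the record and on the outcomes outside $A\cup B$. The remaining state $\psi$ of $AB\mathscr R$ is pure, so $A$ and $B\mathscr R$ have the same entropy. Let $z$ be the outcome of measuring $\sigma^3_a$. The difference in question is the average of the mutual information $I(z;B\mathscr R)\geq0$. It vanishes if $z$ is deterministic.

Otherwise apply Lemma \ref{lemma blind} to the normalisations of $P_a^\pm\psi$ and to $D=A\setminus\{a\}$. The outcome $y$ of this readout is independent of $z$. By data processing and the chain rule,
\[
I(z;B\mathscr R)\leq I(z;B\mathscr R,y)=I(z;B\mathscr R\mid y).
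\]
Given $y$, the state of $aB\mathscr R$ is pure. The right hand side is therefore the mean entropy of its marginal $\rho_a^y$. The binary entropy at $x$ is at most $2\sqrt{x(1-x)}$, so the entropy of $\rho_a^y$ is at most $2\sqrt{\det\rho^y_a}$. The measurement outside $A\cup B$ and the readout of $D$ together form a readout of $\Lambda\setminus(B\cup\{a\})$. The claim now follows from \eqref{concurrence}, whose left hand side is homogeneous of degree two in $\psi$.
\end{proof}

\begin{Thm}\label{thm l1}
For the filter \eqref{F} with any initial state, every $A\subset\Lambda$ and every $t\geq0$,
\[
S_A(t)\leq\frac{4}{\kappa(1-\theta)^2}\sum_{i\in A,\,j\notin A}J_{ij}+|A|e^{-\lambda t},
\qquad E_t(A,\emptyset)\leq|A|e^{-\lambda t}.
\]
For product initial states the terms $|A|e^{-\lambda t}$ can be omitted.
\end{Thm}

\begin{proof}
Remove the sites of $A$ one at a time, and use Proposition \ref{prop step} and \eqref{c bound}. In a walk of $n$ steps from $A$ to its complement, one of the steps leaves $A$. Summing over the other steps gives
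\begin{align}\label{crossing}
\sum_{a\in A,\,b\notin A}(\Theta^n)_{ab}\leq n\theta^{n-1}\sum_{i\in A,\,j\notin A}\Theta_{ij},
\end{align}
and $\sum_nn\theta^{n-1}=(1-\theta)^{-2}$.
\end{proof}

For $A=\Lambda$ this says that every mixed state purifies in a time of order $\log|\Lambda|$, so that the system is in the pure phase of \cite{Gullans}.

For finite $A\subset\Z^d$, let $\partial A$ be the set of sites of $A$ that have a neighbour in $\Z^d\setminus A$. At most $|x|_1|\partial A|$ sites $i\in A$ satisfy $i+x\notin A$. If $J_{ij}\leq g|i-j|^{-\alpha}$ with $\alpha>d+1$, the sum in Theorem \ref{thm l1} is therefore $O(|\partial A|)$. This proves assertion (I), for regions of any shape.

Theorem \ref{thm l1} also shows that the initial condition is forgotten. For a probability measure $\mathsf P$ on the unit vectors of $\mathscr H$, let $E^{\mathsf P}_t(A,B)$ be the average of $E_t(A,B)$ over initial states drawn from $\mathsf P$. We call $\int|\psi\rangle\langle\psi|\,\mathsf P(\dd\psi)$ the mean of $\mathsf P$.

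\begin{Lemma}\label{lemma forget}
\begin{enumerate}
\item[(a)] If $\mathsf P$ and $\mathsf P'$ have the same mean, then $|E_t^{\mathsf P}(A,B)-E_t^{\mathsf P'}(A,B)|\leq|A\cup B|e^{-\lambda t}$.
\item[(b)] For every pure initial state there is a measure $\mathsf P$ on product states, whose mean is stationary for (F3), such that
\[
\limsup_{t\to\infty}S_A(t)\leq\sup_{T\in\N}E^{\mathsf P}_T(A,\Lambda\setminus A).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathsf P$ have the mean $\rho_0$, and let $E_t^{\rho_0}$ refer to the mixed initial state $\rho_0$. Condition on the record and on the outcomes outside $A\cup B$, but not on the initial state. The pure states of $A\cup B$ then form an ensemble whose mean $\rho$ is the conditional state obtained from $\rho_0$. The Holevo quantity of this ensemble is the entropy of $\rho$. The Holevo quantity of its marginals on $A$ is nonnegative and not larger. Averaging and using Theorem \ref{thm l1}, we find
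\begin{align}\label{holevo}
0\leq E_t^{\rho_0}(A,B)-E^{\mathsf P}_t(A,B)\leq E^{\rho_0}_t(A\cup B,\emptyset)\leq|A\cup B|e^{-\lambda t}.
\end{align}
This proves (a).

By Lemma \ref{lemma lindblad} in the appendix, $\bar\rho_t$ converges to a stationary state $\rho_\infty$ that is diagonal in the $\sigma^3$ basis. Let $\mathsf P$ be the corresponding measure on basis states, and let $B=\Lambda\setminus A$. The Markov property at time $t-T$ and the lower bound in \eqref{holevo} give $S_A(t)\leq E_T^{\bar\rho_{t-T}}(A,B)$. By dominated convergence this tends to $E_T^{\rho_\infty}(A,B)$ as $t\to\infty$. The limit is at most $E^{\mathsf P}_T(A,B)+|\Lambda|e^{-\lambda T}$, and we let $T\to\infty$.
\end{proof}

\subsection{The variance}

We now come to the law of large numbers on which section \ref{sec area} rests.

\begin{Prop}\label{prop variance}
Let $X=\sum_jv_j\cdot\sigma_j$ with deterministic $v_j\in\R^3$, and put $|v|^2=\sum_j|v_j|^2$. Every admissible dynamics started in a product state satisfies
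\begin{align}\label{variance}
\EB\Var_{\phi_t}X\leq\frac{|v|^2}{1-\theta}\qquad\text{for all }t\geq0.
\end{align}
If $\phi,\tilde\phi$ are as in section \ref{sec doubled}, start in a product state and have $m$ defects, then
\begin{align}\label{variance doubled}
\E\big\|(X\otimes1-1\otimes X)(\phi_t\otimes\tilde\phi_t)\big\|_*\leq\frac{2(1+m)}{1-\theta}\,|v|.
\end{align}
\end{Prop}

\begin{proof}
Write $X_j=v_j\cdot\sigma_j$ and let $j\neq k$. As in the proof of Proposition \ref{prop step}, there is a readout of $\Lambda\setminus\{j,k\}$ whose outcome $y$ is independent of $X_j$ in the state $\phi_t$. The conditional mean of $X_j$ given $y$ is then constant. By the law of total covariance, $\Cov_{\phi_t}(X_j,X_k)$ equals the mean of the conditional covariances.

Given $y$, the two spins are in a pure state, with concurrence $\mathsf c$ say. In its Schmidt basis the matrix $\Cov(\sigma_j^\mu,\sigma_k^\nu)$ equals $\mathrm{diag}(\mathsf c,-\mathsf c,\mathsf c^2)$ and thus has norm $\mathsf c$. By \eqref{concurrence} and \eqref{c bound},
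\[
\EB|\Cov_{\phi_t}(X_j,X_k)|\leq|v_j||v_k|\,c_t(j,\{k\})\leq|v_j||v_k|\,G_{jk}.
\]
Moreover $\Var X_j\leq|v_j|^2$, and $1+G$ has operator norm at most $(1-\theta)^{-1}$. This proves \eqref{variance}.

For \eqref{variance doubled} we centre $X$ in each copy. The norm on the left is then bounded by
\[
\|\phi_t\|\|\tilde\phi_t\|\Big(\sqrt{\Var_{\phi_t}X}+\sqrt{\Var_{\tilde\phi_t}X}+\big|\langle X\rangle_{\phi_t}-\langle X\rangle_{\tilde\phi_t}\big|\Big).
\]
By Cauchy--Schwarz and \eqref{variance}, the first two terms contribute at most $2|v|/(1-\theta)$ in expectation.

For the third, fix $j$. By Lemma \ref{lemma blind} there is a readout of $\Lambda\setminus\{j\}$ that has the same law in both states. For unit vectors $\xi,\tilde\xi\in\mathbb C^2$, the Bloch vectors have distance $2|\det(\xi,\tilde\xi)|=2\|q(\xi\otimes\tilde\xi)\|_*$. Conditioning on $y$ thus gives
\[
\|\phi_t\|\|\tilde\phi_t\|\,\big|\langle X_j\rangle_{\phi_t}-\langle X_j\rangle_{\tilde\phi_t}\big|
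\leq2|v|\sum_y\nuc{(\Pi_y\otimes\Pi_y)q_j\Phi_t}.
\]
In the expansion \eqref{expansion} of the right hand side, only paths that end at a defect survive. We take expectations, use \eqref{contraction} and \eqref{path bound}, and sum over $j$. Reversing a path preserves its weight. By Lemma \ref{lemma sums}(a), the paths from a given defect to time $t$ have total weight at most $\sum_{n\geq0}\theta^n$. So the third term contributes at most $2m|v|/(1-\theta)$.
\end{proof}

\begin{Rmk}[Literature]
Verstraete, Popp and Cirac \cite{VPC} showed that the covariance of two spins is bounded by the concurrence that local measurements can leave between them. The first half of the proof above is a version of their argument. Bases chosen site by site, as in Lemma \ref{lemma blind}, also appear in \cite{Walgate}. Proposition \ref{prop step} applies this idea to the entropy of an extended region.
\end{Rmk}

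\section{The area law for summable interactions}\label{sec area}

From now on $\Lambda\subset\Z^d$ and
\begin{align}\label{power law}
J_{ij}\leq g|i-j|^{-\alpha},\qquad\alpha>d,\qquad\kappa>4J,\quad\text{where }J:=g\sum_{x\in\Z^d\setminus\{0\}}|x|^{-\alpha}.
\end{align}
The letters $C,c$ denote positive constants that depend only on $d,\alpha,g,\kappa$.

\subsection{Arbitrary couplings}

\begin{Thm}\label{thm l2}
Assume \eqref{power law} and $\alpha>1+d/2$; the latter is automatic for $d\geq2$. Let $A\subset\Lambda$ be a rectangular box. For every product initial state,
\[
\sup_{t\geq0}S_A(t)\leq C|\partial A|.
\]
For every pure initial state, $\limsup_{t\to\infty}S_A(t)\leq C|\partial A|$.
\end{Thm}

\begin{proof}
By Lemma \ref{lemma forget}(b) it suffices to treat product states. Let $B=\Lambda\setminus A$, and let $a\in A$ have distance $r$ from $\Z^d\setminus A$. Fix $\ell\geq1$, call $\{i,j\}$ long if $|i-j|>\ell$, and put
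\[
\varepsilon_\ell:=\max_i\Big(\sum_{j:\,|i-j|>\ell}J_{ij}^2\Big)^{1/2}\leq C\ell^{d/2-\alpha}.
\]
We estimate $c_t(a,B)$ by means of \eqref{expansion long}, with $\tilde\phi=\phi$.

\medskip\noindent\underline{Step 1:} \textit{Short paths.}
As in \eqref{c bound}, a complete path contributes only if it ends in $B$ at time $t$. If it is short, this takes at least $r/\ell$ jumps. These paths contribute at most $\theta^{r/\ell}/(1-\theta)$.

\medskip\noindent\underline{Step 2:} \textit{The first long jump.}
Let $\omega$ be a short path with $n$ jumps that ends at $(i,s)$. We sum over $j$ before taking norms. Define
\[
X_\mu:=\sum_{j\ \mathrm{free},\ |i-j|>\ell}\ \sum_{\nu=1}^3J_{ij}^{\mu\nu}\sigma_j^\nu.
\]
Its coefficients satisfy $|v|\leq\varepsilon_\ell$. The vertex at time $s$ stands next to $q_i$, where $1\otimes\sigma_i^\mu$ acts as $-\sigma_i^\mu\otimes1$ by \eqref{singlet rules}. Hence $\sum_j\V_{ij}$ may be replaced by
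\[
-\ii\sum_{\mu=1}^3(\sigma_i^\mu\otimes1)(X_\mu\otimes1-1\otimes X_\mu).
\]
Expand all other insertions as in Lemma \ref{lemma structure}, and condition on the record along the segments. In the term with index $\beta$, the operator $X_\mu\otimes1-1\otimes X_\mu$ acts on $\chi_s^\beta\otimes\tilde\chi_s^\beta$. This pair starts in a product state and has at most $2n$ defects, so \eqref{variance doubled} applies to it. The result then evolves by admissible propagators, which by \eqref{contraction} do not increase the expected nuclear norm. Thus
\[
\E\Big\|\sum_j\Phi[\omega;j]\Big\|_*\leq\frac{6(1+2n)}{1-\theta}\,\varepsilon_\ell\,w(\omega).
\]
By Lemma \ref{lemma sums}(a), the integral of $w(\omega)$ over $\omega$ and $s$ at fixed $n$ is at most $2\theta^n/\kappa$.

\medskip\noindent\underline{Step 3:} \textit{Summation.}
Since $\sum_n(1+2n)\theta^n\leq2(1-\theta)^{-2}$, the two steps and \eqref{contraction} yield
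\[
c_t(a,B)\leq\frac{\theta^{r/\ell}}{1-\theta}+\frac{24\,\varepsilon_\ell}{\kappa(1-\theta)^3}.
\]
Choose $\ell=r^\tau$ with $\tau<1$ and $\tau(\alpha-d/2)>1$. The right hand side is then summable over $r\in\N$. For each $r$, a box contains at most $|\partial A|$ sites at distance $r$ from its complement. Proposition \ref{prop step} gives $S_A(t)\leq\sum_{a\in A}c_t(a,B)\leq C|\partial A|$.
\end{proof}

\subsection{Mean field coupling for chains}

It remains to treat $d=1$ and $1<\alpha\leq3/2$, where the bounds just obtained are not summable. Here we use the law of large numbers at both ends of the long bonds. This requires the couplings to be regular.

\begin{Ass}[Power law chain]\label{ass chain}
The set $\Lambda\subset\Z$ is an interval and \eqref{power law} holds. Furthermore $J_{ij}^{\mu\nu}=g^{\mu\nu}(j-i)^{-\alpha}$ whenever $j\geq i+2$, where $\sum_{\mu,\nu}|g^{\mu\nu}|\leq g$.
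\end{Ass}

We work under this assumption with $A=\Lambda\cap(-\infty,0]$ and $B=\Lambda\setminus A$. Let $Q<Q'$ be two intervals with $n\geq0$ sites between them. Then
\begin{align}\label{laplace}
\sum_{i\in Q,\,j\in Q'}\frac{\sigma_i^\mu\sigma_j^\nu}{(j-i)^\alpha}
=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-un}\,X_uX'_u\,\dd u,
\end{align}
where
\[
X_u:=\sum_{i\in Q}e^{-u(\max Q-i+1/2)}\sigma^\mu_i,\qquad
X'_u:=\sum_{j\in Q'}e^{-u(j-\min Q'+1/2)}\sigma^\nu_j.
\]
For every admissible dynamics started in a product state, \eqref{variance} gives
\begin{align}\label{X bounds}
\|X_u\|\leq\frac1{2\sinh(u/2)},\qquad\EB\Var X_u\leq\frac{C}{\sinh u},
\end{align}
and likewise for $X_u'$.

We now define the mean field dynamics. Given $\ell,m\in\N$, let $W:=\Lambda\cap(-m\ell,m\ell]$. We divide $\Lambda$ into blocks, namely the sets $\Lambda\cap(k\ell,(k+1)\ell]$ for $-m\leq k<m$, together with $A\setminus W$ and $B\setminus W$. Let $\phi$ solve \eqref{F}. Let $\bar\phi$ have the same initial state and the same record, and the following Hamiltonian $\bar H_t$. For every pair of non-adjacent blocks we write their coupling by means of \eqref{laplace} and substitute
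\begin{align}\label{mean field}
X_uX'_u\ \longrightarrow\ \langle X_u\rangle_{\phi_{t-}}X_u'+X_u\langle X'_u\rangle_{\bar\phi_{t-}}-\langle X_u\rangle_{\phi_{t-}}\langle X'_u\rangle_{\bar\phi_{t-}}.
\end{align}
The resulting drift is positively homogeneous of degree one in $\bar\phi$ and smooth away from zero. It is therefore globally Lipschitz, and $\bar\phi$ is well defined. The new terms are bounded predictable fields. So $\bar\phi$ solves an admissible dynamics, and \eqref{X bounds} holds for it.

\begin{Prop}\label{prop coupling}
For product initial states, $\E\|\phi_t-\bar\phi_t\|^2\leq C\,t\,m^2\ell^{1-\alpha}$.
\end{Prop}

\begin{proof}
The two sides of \eqref{mean field} differ by $(X_u-\langle X_u\rangle_{\phi_{t-}})(X'_u-\langle X_u'\rangle_{\bar\phi_{t-}})$. In the matrix element between $\phi_s$ and $\bar\phi_s$, each factor acts on the vector in which it is centred. By Cauchy--Schwarz and \eqref{X bounds}, this matrix element has expected modulus at most $C/\sinh u\leq C/u$. There are at most $Cm^2$ pairs of non-adjacent blocks, and each has $n\geq\ell$. Hence (F1) gives
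\[
\E\|\phi_t-\bar\phi_t\|^2=2-2\,\mathrm{Re}\,\E\langle\phi_t,\bar\phi_t\rangle
\leq Ctm^2\int_0^\infty u^{\alpha-2}e^{-u\ell}\,\dd u\leq Ctm^2\ell^{1-\alpha}.\qedhere
\]
\end{proof}

The entropy is not continuous uniformly in the dimension. To make use of Proposition \ref{prop coupling} we therefore need a moment bound. Fix $p\in(1,2)$ with $2-1/p<\alpha$, and put
\[
f(x):=x\,\big(1+\log(1/x)\big)^p,\qquad f(0):=0.
\]

\begin{Prop}\label{prop moments}
For product initial states, the marginal $\rho_A(t)$ of the normalised filter satisfies
\[
\EB\tr f(\rho_A(t))\leq C(1+t)^p.
\]
The same bound holds for $\bar\phi$, and for both states after $\sigma^3$ has been measured outside $W$.
\end{Prop}

\begin{proof}
With $L=1+\log(1/x)\geq1$ we have $f'=L^p-pL^{p-1}$, and thus
\begin{align}\label{f derivative}
0\leq\frac{\dd f'}{\dd L}\leq2L^{p-1}.
\end{align}
In particular $f$ is concave on $[0,1]$. A measurement in $B$ preserves the mean of $\rho_A$, so it does not increase the mean of $\tr f(\rho_A)$. The same is true of a measurement in $A$, because $\tr f(\rho_A)=\tr f(\rho_B)$. This is the usual monotonicity argument \cite{Vidal}, and it takes care of the final measurement.

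\medskip\noindent\underline{Step 1:} \textit{The rate of one product term.}
Consider the evolution of a unit vector under a constant Hamiltonian, and let $\pi_k$ be the nonzero eigenvalues of $\rho_A$. They can be chosen analytic in time. The derivative of $\tr f(\rho_A)$ is linear in the Hamiltonian, and terms acting on $A$ or on $B$ alone do not contribute. By first order perturbation theory, a term $XX'$, with Hermitian $X$ on $A$ and $X'$ on $B$, contributes
\[
\sum_{k,l}\sqrt{\pi_k\pi_l}\,\big(f'(\pi_k)-f'(\pi_l)\big)\,\mathrm{Im}(X_{kl}X'_{kl}).
\]
Here the matrix elements are taken in the Schmidt bases. We may centre $X$ and $X'$, which at most doubles their norms.

Let $\pi_k\geq\pi_l$, $\Delta=\log(\pi_k/\pi_l)$ and $L_k=1+\log(1/\pi_k)$. By \eqref{f derivative},
\[
\sqrt{\pi_k\pi_l}\,|f'(\pi_k)-f'(\pi_l)|\leq2\pi_k\,e^{-\Delta/2}\Delta\,(L_k+\Delta)^{p-1}\leq C\pi_kL_k^{p-1}.
\]
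The contribution is thus at most $C\sum_k\pi_kL_k^{p-1}e_k$, where $e_k:=\sum_l|X_{kl}||X'_{kl}|$. Cauchy--Schwarz gives $e_k\leq C\|X\|\|X'\|$ and $\sum_k\pi_ke_k\leq(\Var X\Var X')^{1/2}$. By H\"older's inequality the contribution is at most
\begin{align}\label{rate}
C\,\big(\|X\|\|X'\|\,\tr f(\rho_A)\big)^{1-1/p}\,\big(\Var X\,\Var X'\big)^{1/(2p)}.
\end{align}

\medskip\noindent\underline{Step 2:} \textit{Integration in time.}
For both $\phi$ and $\bar\phi$, the coupling across the cut consists of nine integrals \eqref{laplace} with $n=0$ and nine bounded product terms on the bond $\{0,1\}$.

Approximate the dynamics by a Lie--Trotter scheme that alternates the couplings, the fields (delayed by one step) and the measurements. This scheme converges in $L^2$, locally uniformly in time. Only the coupling steps can increase the mean of $\tr f(\rho_A)$. The bound \eqref{rate} for their rate is a continuous function of the unit vector, so its time integral passes to the limit.

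Write $\mathcal M(t):=\EB\tr f(\rho_A(t))$. H\"older's inequality for $\EB$ and \eqref{X bounds} yield
\[
\mathcal M(t)\leq1+C\Big(1+\int_0^\infty\frac{u^{\alpha-1}\,\dd u}{\sinh(u/2)^{2-2/p}\,\sinh(u)^{1/p}}\Big)\int_0^t\mathcal M(s)^{1-1/p}\,\dd s.
\]
Near $u=0$ the integrand is of order $u^{\alpha-3+1/p}$, which is integrable by the choice of $p$. Since $\mathcal M$ is bounded for fixed $\Lambda$ and $\mathcal M\geq1$, we conclude that $\sup_{s\leq t}\mathcal M(s)^{1/p}\leq1+Ct$.
\end{proof}

Both propositions deteriorate polynomially in time. The filter forgets its past exponentially fast, and this is enough to compensate.

\begin{Thm}\label{thm chain}
Let Assumption \ref{ass chain} hold, with any $\alpha>1$. For every pure initial state and every interval $A\subset\Lambda$,
\[
\limsup_{t\to\infty}S_A(t)\leq C.
\]
\end{Thm}

\begin{proof}
The complement of an interval consists of at most two end pieces of $\Lambda$. By purity, subadditivity and translation we may thus take $A=\Lambda\cap(-\infty,0]$ as above. Let $\mathsf P$ be the measure from Lemma \ref{lemma forget}(b), and put
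\[
F(t):=E_t^{\mathsf P}(A,B),\qquad F_W(t):=E_t^{\mathsf P}(A\cap W,B\cap W).
\]
Since $F(0)=0$, it suffices to prove that
\begin{align}\label{increment}
F(T+1)\leq F(T)+Ce^{-cT}\qquad\text{for all integers }T\geq0.
\end{align}
Let $\delta:=\frac12\min\{\lambda,\log(1/\theta)\}$. We choose $\ell:=\lceil e^{\delta T}\rceil$ and $m:=T+1$, and set $t:=T+1$.

\medskip\noindent\underline{Step 1:} \textit{Localisation of the mean field dynamics.}
Fix a product initial state, and let $\bar E_t$ refer to $\bar\phi$. In this dynamics only equal or adjacent blocks are coupled. A walk from outside $W$ to the other side of the cut therefore needs more than $m$ steps. Moreover the entries of $\Theta$ across the cut sum to at most $\ell\theta$.

Use Proposition \ref{prop step} to remove the sites of $A\setminus W$, and then, by symmetry, those of $B\setminus W$. By \eqref{c bound} and \eqref{crossing},
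\[
\bar E_t(A,B)-\bar E_t(A\cap W,B\cap W)\leq2\ell\sum_{n>m}n\theta^n\leq Ce^{-cT}.
\]

\medskip\noindent\underline{Step 2:} \textit{Return to the filter.}
Proposition \ref{prop coupling} gives $(\E\|\phi_t-\bar\phi_t\|^2)^{1/2}\leq Ce^{-c_1T}$ for a constant $c_1>0$. Measuring outside $W$ preserves this distance if we sum over the outcomes. We apply Lemma \ref{lemma continuity} of the appendix, with $x=e^{c_1T/2}$ and the moment bound of Proposition \ref{prop moments}, before and after this measurement. It shows that
\[
|E_t(A,B)-\bar E_t(A,B)|+|E_t(A\cap W,B\cap W)-\bar E_t(A\cap W,B\cap W)|\leq Ce^{-cT}.
\]
Combining this with Step 1 and averaging over $\mathsf P$, we obtain
\[
F(T+1)\leq F_W(T+1)+Ce^{-cT}.
\]

\medskip\noindent\underline{Step 3:} \textit{Restarting.}
Let $\mathsf P'$ be the Born law at time one of the normalised filter started from $\mathsf P$. The mean of $\mathsf P$ is stationary, so $\mathsf P'$ has the same mean. By the Markov property and Lemma \ref{lemma forget}(a),
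\[
F_W(T+1)=E_T^{\mathsf P'}(A\cap W,B\cap W)\leq F_W(T)+2m\ell\,e^{-\lambda T}\leq F_W(T)+Ce^{-cT}.
\]
Finally $F_W(T)\leq F(T)$ by the lower bound in Proposition \ref{prop step}. This proves \eqref{increment}.
\end{proof}

\begin{Rmk}[Literature]
Step 1 in the proof of Proposition \ref{prop moments} adapts the known computation of the entangling rate of a product Hamiltonian \cite{CLV},\cite{Bravyi}. We keep the variances, where \cite{Gong} and \cite{Minato} use operator norms. Mean field limits of quantum filters, on finite time intervals and for exchangeable particles, were obtained in \cite{Kolokoltsov}.
\end{Rmk}

\begin{Rmk}[Examples and limitations]\label{rmk final}
Consider the Ising chain with $h_{ij}=g|i-j|^{-\alpha}\sigma_i^1\sigma_j^1$, arbitrary fields and $1<\alpha<2$. For the middle cut, $\|H_{AB}\|$ is of order $|\Lambda|^{2-\alpha}$. Nevertheless the steady state entropy under homodyne detection is bounded as soon as $\gamma>4g\zeta(\alpha)$. Hence (II) is false. Theorem \ref{thm l2} likewise covers dipolar interactions in the plane, where $\alpha=d+1=3$.

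By the Jordan--Wigner transformation, Theorem \ref{thm chain} also applies to open fermion chains with nearest neighbour hopping and the long range density interaction of \cite{Minato}. Long range hopping produces strings of Pauli matrices, and our proofs do not extend to it. The case of irregular couplings with $d=1$ and $1<\alpha\leq3/2$ also remains open. We do not expect the threshold $\kappa>4J$ to be sharp.
\end{Rmk}

\begin{appendices}

\section{The long time limit of the mean state}

\begin{Lemma}\label{lemma lindblad}
Every solution of the equation in (F3) converges to a stationary state that is diagonal in the $\sigma^3$ basis.
\end{Lemma}

\begin{proof}
In the Hilbert--Schmidt inner product, $-\ii[H,\cdot\,]$ is skew-adjoint. The dephasing term is self-adjoint and nonpositive, and its kernel consists of the diagonal matrices. The semigroup is thus contractive, so its eigenvalues on the imaginary axis have no Jordan blocks.

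An eigenvector $X$ for such an eigenvalue $\ii\eta$ must lie in the kernel of the dephasing term. It is therefore diagonal and satisfies $-\ii[H,X]=\ii\eta X$. The commutator of $H$ with a diagonal matrix has zero diagonal, whence $\eta=0$. All other eigenvalues have negative real part.
\end{proof}

\section{Continuity of the entropy under a moment bound}

\begin{Lemma}\label{lemma continuity}
Let $\phi,\bar\phi$ be measurable families of bipartite vectors over a common measure space. Let $\rho,\bar\rho$ be their normalised marginals on the first factor, and $S,\bar S$ the entropies of these. Assume that
\[
\int\|\phi\|^2=\int\|\bar\phi\|^2=1,\qquad\int\|\phi-\bar\phi\|^2\leq\varepsilon^2,
\]
and that $\int\|\phi\|^2\tr f(\rho)$ and $\int\|\bar\phi\|^2\tr f(\bar\rho)$ are at most $\mathcal M$. Then for every $x\geq1$
\[
\Big|\int\|\phi\|^2S-\int\|\bar\phi\|^2\bar S\Big|\leq4x\varepsilon+\mathcal M\,x^{1-p}.
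\]
\end{Lemma}

\begin{proof}
For a nonnegative sequence $a$ put $\Psi(a):=\sum_ka_k\min\{\log(|a|_1/a_k),x\}$. Its partial derivatives lie in $[-1,x+1]$, so $\Psi$ is $2x$-Lipschitz in $\ell^1$.

Let $a$ and $\bar a$ be the squared Schmidt coefficients of $\phi$ and $\bar\phi$, in decreasing order. Then
\[
0\leq\|\phi\|^2S-\Psi(a)\leq x^{1-p}\|\phi\|^2\tr f(\rho),
\]
and the same holds for $\bar\phi$. Mirsky's inequality \cite{Mirsky} states that $\sum_k(\sqrt{a_k}-\sqrt{\bar a_k})^2\leq\|\phi-\bar\phi\|^2$. Hence $|a-\bar a|_1\leq\|\phi-\bar\phi\|(\|\phi\|+\|\bar\phi\|)$, and the integral of the right hand side is at most $2\varepsilon$.
\end{proof}

\end{appendices}

\end{document}
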